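\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eqd}{\stackrel{d}{=}}

\begin{document}

\title[Scaling limits of fragmentation equations]{Scaling limits of fragmentation equations with arbitrary breakage rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all positive breakage rates, homogeneous breakup kernels and initial densities for which the solution of the fragmentation equation converges in $L^1$, under some rescaling of sizes, to a limiting profile. For a given kernel the possible profiles form, up to dilation, one family indexed by $\alpha\in(0,\infty]$. We give necessary and sufficient conditions for convergence to each of them.
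\end{abstract}

\maketitle

\section{Introduction}
When particles break repeatedly, as in grinding or in the degradation of polymers, their size distribution is expected to approach a fixed shape while the typical size shrinks. This is the scaling hypothesis \cite{chengredner}. It has been examined by probabilistic \cite{filippov,brennandurrett,bertoincaballero} and by analytic \cite{escobedo,caceres,mischlerscher} methods, nearly always for a breakage rate that is a power of the size. The number density $c(t,x)$ of particles of size $x>0$ at time $t$ obeys
\begin{equation}\label{eq:frag}
\frac{\partial c(t,x)}{\partial t}=\int_x^\infty \frac1y h\Bigl(\frac xy\Bigr)a(y)c(t,y)\,dy-a(x)c(t,x),\qquad c(0,x)=c_0(x).
\end{equation}
Here $a$ is the breakage rate and $h$ describes a homogeneous breakup kernel. Since each breakup conserves mass, $H(dz)=h(z)z\,dz$ is a probability measure on $(0,1)$. The integral in \eqref{eq:frag} equals $P(ac(t,\cdot))(x)$, where
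\[
Pf(x)=\int_{(0,1)}f(x/z)z^{-2}H(dz).
\]
In this form the equation makes sense for every probability measure $H$ on $(0,1)$, and we allow all of them. The rate $a$ is an arbitrary Borel function from $(0,\infty)$ to $(0,\infty)$.

In this paper we decide exactly when the scaling hypothesis is true. Let $L^1$ be the space of functions on $(0,\infty)$ that are integrable with respect to $m(dx)=x\,dx$, and let $D(m)$ be the set of its nonnegative elements of norm one. By the solution with initial condition $c_0\in D(m)$ we mean, as usual, the minimal nonnegative solution of
\begin{equation}\label{eq:duhamel}
c(t)=e^{-ta}c_0+\int_0^te^{-(t-s)a}P(ac(s))\,ds.
\end{equation}
We say that $c$ has the \emph{scaling limit} $(\gamma,u)$ if $\gamma$ is a positive function, $u\in D(m)$, and
\[
\lim_{t\to\infty}\int_0^\infty|c(t,x)-\gamma(t)^2u(\gamma(t)x)|\,x\,dx=0.
\]
Nothing else is assumed about $\gamma$ or $u$.

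Let $\theta_1,\theta_2,\dots$ have distribution $H$, let $\varepsilon_0,\varepsilon_1,\dots$ be exponential with mean one, and let $Y_0$ have distribution $c_0(x)x\,dx$, all independent. Put
\[
\mu=-\int_{(0,1)}\log z\,H(dz)\in(0,\infty].
\]
If $\mu<\infty$, we define the profiles
\begin{equation}\label{eq:profiles}
u_\alpha(x)=\frac{f_Z(x^\alpha)}{\mu x^2}\quad(0<\alpha<\infty),\qquad
u_\infty(x)=1_{(0,1)}(x)\frac{H((0,x))}{\mu x^2},
\end{equation}
where $f_Z$ is the probability density of $Z=\sum_{k\ge0}\varepsilon_k\prod_{j=1}^k\theta_j^\alpha$. For $\alpha\in(0,\infty]$ and a positive function $\gamma$ we measure the distance of $a$ from a power by
\[
\Lambda_t(x)=\left|\frac1{1+ta(x)}-\frac1{1+(\gamma(t)x)^\alpha}\right|,
\]
with the convention that $x^\infty=0$ for $x<1$ and $x^\infty=\infty$ for $x\ge1$.

We first state the result for kernels that satisfy Cram\'er's condition
\begin{equation}\label{eq:cramer}
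\limsup_{k\to\infty}\Bigl|\int_{(0,1)}z^{ik}H(dz)\Bigr|<1.
\end{equation}
By the Riemann--Lebesgue lemma, this includes every kernel given by a function $h$.

\begin{theorem}\label{thm:main}
Let $a$ be a positive Borel function and let $H$ satisfy \eqref{eq:cramer}. The following are equivalent.
\begin{enumerate}[\upshape(i)]
\item For some $c_0\in D(m)$ the solution has a scaling limit.
\item All solutions with $c_0\in D(m)$ have a common scaling limit.
\item $\mu<\infty$, and there exist $\alpha\in(0,\infty]$ and a function $\gamma(t)\to\infty$ such that
\begin{equation}\label{eq:A}
\lim_{t\to\infty}\int_{\delta/\gamma(t)}^1\Lambda_t(x)\frac{dx}{x}=0\quad\text{for all }\delta>0.
\end{equation}
\end{enumerate}
In that case the scaling limit is $(\gamma,u_\alpha)$. Every other scaling limit has the form $(\tilde\gamma,\lambda^{-2}u_\alpha(\cdot/\lambda))$ with $\lambda>0$ and $\tilde\gamma\sim\lambda\gamma$.
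\end{theorem}

Condition \eqref{eq:A} does not involve the kernel. It requires that $ta(x/\gamma(t))\to x^\alpha$ in measure on compact subsets of $(0,\infty)$. It also limits the set of larger sizes at which particles break so slowly that mass is left behind.

For an arbitrary kernel the integral in \eqref{eq:A} has to be replaced by a sum along the sequence $Y_n=Y_0\theta_1\cdots\theta_n$. We call $H$ \emph{lattice} if it is concentrated on $\{e^{-d},e^{-2d},\dots\}$ for some $d>0$. The largest such $d$ is its \emph{span}.

\begin{theorem}\label{thm:general}
Let $a$ be a positive Borel function, $H$ a probability measure on $(0,1)$, and $c_0\in D(m)$. The solution has a scaling limit if and only if the following three conditions hold.
\begin{enumerate}[\upshape(a)]
\item $\mu<\infty$.
\item Either $H$ is not lattice, or it has span $d$ and $\log Y_0$ is uniformly distributed modulo $d$.
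\item There exist $\alpha\in(0,\infty]$ and a function $\gamma(t)\to\infty$ such that, as $t\to\infty$,
\begin{equation}\label{eq:C}
\sum_{n\ge0}1_{\{Y_n\ge\delta/\gamma(t)\}}\Lambda_t(Y_n)\to0\quad\text{in probability, for all }\delta>0.
\end{equation}
\end{enumerate}
The scaling limit is then $(\gamma,u_\alpha)$, unique in the sense of Theorem~\ref{thm:main}.
\end{theorem}

Proposition~\ref{p:cramer} shows that \eqref{eq:A} implies \eqref{eq:C} for every kernel. It also shows that, when $\mu<\infty$, the converse holds for all rates precisely if \eqref{eq:cramer} holds. Thus \eqref{eq:cramer} cannot be weakened in Theorem~\ref{thm:main}. For monotone rates the criterion reduces to regular or rapid variation, and weak convergence already implies it.

\begin{corollary}\label{c:mono}
Let $a$ be nondecreasing near zero with $a(0+)=0$, let $H$ be non-lattice, and let $c_0\in D(m)$. The following are equivalent.
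\begin{enumerate}[\upshape(i)]
\item For some positive function $\gamma$ the measures $\gamma(t)^{-2}c(t,x/\gamma(t))\,x\,dx$ converge weakly to a probability measure on $(0,\infty)$.
\item The solution has a scaling limit.
\item $\mu<\infty$, and there is $\alpha\in(0,\infty]$ such that $\lim_{x\to0}a(\lambda x)/a(x)=\lambda^\alpha$ for all $\lambda\in(0,1)$.
\end{enumerate}
If $\alpha<\infty$, then {\upshape(iii)} implies {\upshape(ii)} without monotonicity.
\end{corollary}

The closest earlier result is due to Biedrzycka and Tyran-Kami\'nska \cite[Theorem 1]{BT}. They take $a(x)=x^\alpha$ with $\alpha>0$, a kernel with a density, and the scale $\gamma(t)=(1+t)^{1/\alpha}$, and they prove that convergence is equivalent to $\mu<\infty$. This is the case $\Lambda_t\equiv0$ of Theorem~\ref{thm:main}, and the first formula in \eqref{eq:profiles} is their Proposition 2. Their theorem removed the moment conditions of \cite{escobedo}. Rates of convergence under additional assumptions are given in \cite{caceres,gabrielsalvarani,mischlerscher}.

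Weak convergence for power-like rates is classical \cite{filippov,brennandurrett}. Its counterpart for self-similar Markov processes is proved in \cite{bertoincaballero,bertoinyor}, and the case $\mu=\infty$ is studied in \cite{caballerorivero,bertoin19}. Haas \cite{haas03} treats general rates by means of time-changed subordinators; see also \cite{haas10} for $\alpha<0$. The profile $u_\infty$ corresponds to the stationary overshoot of a random walk, which is known to describe fragmentations stopped at a threshold \cite{bertoinmartinez}. The oscillations caused by splitting into equal halves are analysed in \cite{BDG}. In these limit theorems the form of the rate is a hypothesis, and we know of no earlier result that deduces it from convergence. A classification in the same spirit, with regular variation of the initial data in place of the rate, was obtained by Menon and Pego \cite{menonpego} for the solvable coagulation equations.

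As in \cite{BT}, we view the solution as the density of a jump process. A general rate does not lead to an autonomous growth-fragmentation semigroup, so we use renewal theory instead. Sufficiency is proved in Section~\ref{s:conv} by coupling. It relies on stationary overshoots and time reversal, ideas familiar from \cite{bertoincaballero,bertoinyor}. The main new step is in Section~\ref{s:rate}, where we compare the times at which the process enters and leaves a given size. The exponential holding time between them forces $a$ to behave like a power. Theorem~\ref{thm:main} and Corollary~\ref{c:mono} are derived in Section~\ref{s:integral}.

\section{Preliminaries}

We work with the variable $y=-\log x$. Let
\[
\xi_n=-\log\theta_n,\qquad \hat S_n=\xi_1+\dots+\xi_n,\qquad S_n=-\log Y_n=S_0+\hat S_n,
\]
and
\[
q(y)=a(e^{-y}),\qquad \tau_n=\sum_{k<n}\frac{\varepsilon_k}{q(S_k)},\qquad \tau_\infty=\lim_{n\to\infty}\tau_n.
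\]
Define $W(t)=S_n$ for $\tau_n\le t<\tau_{n+1}$, and $W(t)=\infty$ for $t\ge\tau_\infty$. This is a nondecreasing Markov process, and $W(t)\to\infty$ a.s. The $n$th term of the series obtained by iterating \eqref{eq:duhamel} is the contribution of the event $\{\tau_n\le t<\tau_{n+1}\}$; see also \cite[Section 6.1]{tyran09}. Hence
\[
p_t(y)=e^{-2y}c(t,e^{-y})
\]
is the density of $W(t)$ on $\{t<\tau_\infty\}$.

Write $\|\cdot\|_1$ for the norm of $L^1(\R)$. The pair $(\gamma,u)$ is a scaling limit if and only if
\begin{equation}\label{eq:wave}
\lim_{t\to\infty}\|p_t(\cdot+\ell(t))-g\|_1=0,\quad\text{where }\ell=\log\gamma,\quad g(y)=e^{-2y}u(e^{-y}).
\end{equation}
If \eqref{eq:wave} also holds for $(\tilde\ell,\tilde g)$, then $\tilde\ell-\ell$ is eventually bounded, and each of its limit points $s$ satisfies $g=\tilde g(\cdot-s)$. There is only one such $s$. This proves the uniqueness statements in both theorems.

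Let $F$ be the law of $\xi_1$, let $\bar F(y)=\Pr(\xi_1>y)$, and let $U=\sum_{n\ge0}F^{*n}$. Every closed interval of length one has $U$-measure at most $C_U=U([0,1])<\infty$. Therefore
\begin{equation}\label{eq:Ubound}
\int_L^{L+1}|U*f|\,dy\le C_U\|f\|_1,\qquad L\in\R,\ f\in L^1(\R).
\end{equation}
Put $\Theta_f=\int f$ if $H$ is not lattice, and $\Theta_f(y)=d\sum_{k\in\mathbb Z}f(y+kd)$ if $H$ has span $d$. Condition (b) of Theorem~\ref{thm:general} says that $\Theta_{p_0}=1$ a.e.

We use the renewal theorem \cite[Chapter XI]{feller} in the following form. If $f$ is continuous and $f(y)=O(y^{-2})$ as $|y|\to\infty$, then $U*f$ is bounded and $U*f(y)-\Theta_f(y)/\mu\to0$ as $y\to\infty$. Here $1/\infty=0$.

\begin{lemma}\label{l:renewal}
For every $f\in L^1(\R)$,
\begin{equation}\label{eq:ren}
\lim_{L\to\infty}\int_L^{L+1}|U*f-\Theta_f/\mu|\,dy=0.
\end{equation}
If $\mu<\infty$ and $f_L$ is the density of the first $S_n$ that exceeds $L$, then
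\begin{equation}\label{eq:over}
\lim_{L\to\infty}\int_L^\infty|f_L(y)-\Theta_{p_0}(y)\bar F(y-L)/\mu|\,dy=0.
\end{equation}
\end{lemma}

\begin{proof}
For continuous $f$ with compact support, \eqref{eq:ren} follows from the renewal theorem. It extends to $L^1(\R)$ by \eqref{eq:Ubound} and the analogous bound for $\Theta_f$. For $y>L$ we have
\[
f_L(y)=p_0(y)+\int_{[y-L,\infty)}U*p_0(y-z)\,F(dz),
\]
and $\Theta_{p_0}(y-z)=\Theta_{p_0}(y)$ for $F$-a.e.\ $z$. Thus the integral in \eqref{eq:over} is at most
\[
\int_L^\infty p_0\,dy+\sum_{k\ge0}\bar F(k)\int_{L-k-1}^{L-k}|U*p_0-\Theta_{p_0}/\mu|\,dy.
\]
This tends to zero by dominated convergence, since $\sum_k\bar F(k)<\infty$.
\end{proof}

One initial density leads to an explicit solution for every rate.

\begin{lemma}\label{l:reverse}
Let $\mu<\infty$ and $p_0(y)=1_{\{y>L\}}\bar F(y-L)/\mu$. Then $p_t$ vanishes on $(-\infty,L)$, and for a.e.\ $y>L$,
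\[
p_t(y)=\frac1\mu\Pr\Bigl(B_y\le t<B_y+\frac{\varepsilon_0}{q(y)}\Bigr),\qquad
B_y=\sum_{k\ge1}1_{\{y-\hat S_k>L\}}\frac{\varepsilon_k}{q(y-\hat S_k)}.
\]
\end{lemma}

\begin{proof}
Reverse the order of $\xi_1,\dots,\xi_n$ and of $\varepsilon_0,\dots,\varepsilon_n$. The density of $W(t)$ on $\{\tau_n\le t<\tau_{n+1}\}$ becomes
\[
\Ex\Bigl[p_0(y-\hat S_n);\ \sum_{k=1}^n\frac{\varepsilon_k}{q(y-\hat S_k)}\le t<\sum_{k=0}^n\frac{\varepsilon_k}{q(y-\hat S_k)}\Bigr].
\]
Now $\mu p_0(y-\hat S_n)$ is the conditional probability of $\{\hat S_n<y-L<\hat S_{n+1}\}$ given $\xi_1,\dots,\xi_n$. For all but countably many $y>L$, exactly one of these events occurs a.s. Summing over $n$ gives the formula.
\end{proof}

\begin{lemma}\label{l:profile}
Let $\mu<\infty$ and $\alpha\in(0,\infty]$. Then $g_\alpha(y)=e^{-2y}u_\alpha(e^{-y})$ is a probability density and $\Theta_{g_\alpha}=1$ a.e. If $\alpha<\infty$ and $B=Z-\varepsilon_0$, then
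\begin{equation}\label{eq:galpha}
g_\alpha(y)=\mu^{-1}\Pr(B\le e^{-\alpha y}<B+\varepsilon_0).
\end{equation}
\end{lemma}

\begin{proof}
Let $\alpha<\infty$. The variable $Z$ is finite, since $\Ex Z=1/(1-\Ex\theta_1^\alpha)$. Its density is
\[
f_Z(z)=\Ex[e^{-(z-B)};B\le z]=\Pr(B\le z)-\Pr(Z\le z),
\]
which gives \eqref{eq:galpha}. We have $B=e^{-\alpha\xi_1}Z'$, where $Z'\eqd Z$ is independent of $\xi_1$. With $R=\alpha^{-1}\log Z'$ it follows that
\[
\mu g_\alpha(y)=\Pr(-R<y\le\xi_1-R).
\]
For $\alpha=\infty$ the same formula holds a.e.\ with $R=0$. Integration gives $\int g_\alpha=1$. If $H$ has span $d$, then the interval $(-R,\xi_1-R]$ contains exactly $\xi_1/d$ points of $y+d\mathbb Z$, so $\Theta_{g_\alpha}=1$.
\end{proof}

\section{Convergence to the profile}\label{s:conv}

In this section we prove the sufficiency in Theorem~\ref{thm:general}. We do not assume (b), so the result also describes the oscillations in the lattice case. We abbreviate
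\[
\ell=\ell(t),\qquad w_n=\frac1{tq(S_n)},\qquad w_n^*=(\gamma(t)Y_n)^{-\alpha}=e^{\alpha(S_n-\ell)}.
\]
Then $\tau_n/t=\sum_{k<n}\varepsilon_kw_k$, and for $\alpha<\infty$,
\[
\Lambda_t(Y_n)=\Bigl|\frac{w_n}{1+w_n}-\frac{w_n^*}{1+w_n^*}\Bigr|.
\]
For $\alpha<\infty$, \eqref{eq:Ubound} gives a constant $C$, depending only on $F$ and $\alpha$, such that
\begin{equation}\label{eq:tail}
\Ex\sum_{n\ge0}w_n^*1_{\{S_n\le\ell-K\}}\le Ce^{-\alpha K},\qquad K>0.
\end{equation}

\begin{proposition}\label{p:suff}
If $\mu<\infty$ and \eqref{eq:C} holds with $\gamma(t)\to\infty$, then
\[
\lim_{t\to\infty}\|p_t-\Theta_{p_0}\,g_\alpha(\cdot-\ell(t))\|_1=0.
\]
\end{proposition}

\begin{proof}
Both $p_t$ and $\Theta_{p_0}g_\alpha(\cdot-\ell)$ depend on $p_0$ through linear contractions of $L^1(\R)$, the latter by Lemma~\ref{l:profile}. Condition \eqref{eq:C} is inherited by every initial density dominated by a multiple of $p_0$. We may therefore assume that $p_0$ is bounded and has compact support. Then $\Theta=\Theta_{p_0}$ is bounded.

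Suppose first that $\alpha=\infty$, and let $\sigma=\min\{n:S_n>\ell\}$. Then $\Lambda_t(Y_n)$ equals $w_n/(1+w_n)$ for $n<\sigma$, and $1/(1+w_n)$ for $n\ge\sigma$. By \eqref{eq:over}, $S_\sigma-\ell$ is tight. So \eqref{eq:C} gives $\sum_{n<\sigma}w_n\to0$ and $w_\sigma\to\infty$ in probability. Since the $\varepsilon_n$ are independent of the walk, $\tau_\sigma/t\to0$ and $\tau_{\sigma+1}/t\to\infty$ in probability. Hence $\Pr(W(t)=S_\sigma)\to1$, and the claim follows from \eqref{eq:over}.

Now let $\alpha<\infty$. Fix $K$ so large that $\eta=e^{-\alpha K/2}\le1/2$, and put
\[
\sigma=\min\{n:S_n>\ell-K\},\qquad \rho_n=\sum_{k=\sigma}^n\varepsilon_kw_k^*,\qquad N=\min\{n:\rho_n>1\},
\]
where empty sums are zero. We first find the law of $S_N$, and then show that $W(t)=S_N$ with high probability.

The variable $S_N-\ell$ is the position at time one of the process with rate $e^{-\alpha y}$ started from $S_\sigma-\ell$. Jumps do not change the value of $\Theta$, so multiplication by $\Theta(\ell+\cdot)$ commutes with this evolution. By \eqref{eq:over} and Lemma~\ref{l:reverse}, the density of $S_N-\ell$ is $\Theta(\ell+\cdot)g^K+o(1)$ in $L^1(\R)$ as $t\to\infty$. Here $g^K$ is the probability density
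\[
g^K(y)=\mu^{-1}1_{\{y>-K\}}\Pr\bigl(B^{y+K}\le e^{-\alpha y}<B^{y+K}+\varepsilon_0\bigr),
\]
and
\[
B^s=\sum_{k\ge1}\varepsilon_ke^{-\alpha\hat S_k}1_{\{\hat S_k<s\}}.
\]
In particular, $S_N-\ell$ is tight. As $s\to\infty$ we have $B^s\uparrow B$, and neither $B$ nor $B+\varepsilon_0$ has atoms. By \eqref{eq:galpha} and Scheff\'e's lemma,
\begin{equation}\label{eq:gK}
\lim_{K\to\infty}\|g^K-g_\alpha\|_1=0.
\end{equation}

If $w_n^*\le M$ and $\Lambda_t(Y_n)\le1/(2+2M)$, then $|w_n-w_n^*|\le2(1+M)^2\Lambda_t(Y_n)$. Thus \eqref{eq:C} gives $\sum_{S_n\le\ell+L}|w_n-w_n^*|\to0$ in probability for every fixed $L$. By conditioning on the walk, we may insert the factors $\varepsilon_n$. Tightness of $S_N-\ell$ then yields
\begin{equation}\label{eq:clock}
\sum_{n\le N}\varepsilon_n|w_n-w_n^*|\to0\quad\text{in probability.}
\end{equation}
By \eqref{eq:tail} and Markov's inequality,
\begin{equation}\label{eq:early}
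\Pr\Bigl(\sum_{n<\sigma}\varepsilon_nw_n^*>\eta/2\Bigr)\le2C\eta.
\end{equation}
Let $N_0=\min\{n:\rho_n>1-\eta\}$. Given the walk and $N_0$, the excess $\rho_{N_0}-(1-\eta)$ is exponential with mean $w_{N_0}^*$. This mean exceeds $\eta^{1/2}$ unless $S_{N_0}\le\ell-K/4$. In the latter case $\sum_{S_n\le\ell-K/4}\varepsilon_nw_n^*>1/2$, which has probability at most $2C\eta^{1/2}$ by \eqref{eq:tail}. Hence
\[
\Pr(\rho_{N_0}\le1+\eta)\le(2+2C)\eta^{1/2}.
\]
Outside this event we have $N=N_0$, $\rho_{N-1}\le1-\eta$ and $\rho_N>1+\eta$. If, in addition, the sums in \eqref{eq:clock} and \eqref{eq:early} are at most $\eta/2$, then $\tau_N\le t<\tau_{N+1}$. Therefore
\[
\limsup_{t\to\infty}\Pr(W(t)\ne S_N)\le(2+4C)e^{-\alpha K/4}.
\]
We let $K\to\infty$ and use \eqref{eq:gK}.
\end{proof}

\section{Identification of the breakage rate}\label{s:rate}

In this section we prove the necessity in Theorem~\ref{thm:general}. We begin with conditions (a) and (b). We then study the times of arrival at, and departure from, a typical point, and deduce (c).

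\begin{lemma}\label{l:spread}
If $\mu=\infty$, then $\sup_{L\in\R}\Pr(W(t)\in[L,L+K])\to0$ as $t\to\infty$, for every $K>0$.
\end{lemma}

\begin{proof}
The probability is at most $\int_L^{L+K}U*p_0\,dy$. By \eqref{eq:ren} this is small for all $L\ge L_0$, if $L_0$ is large. For $L\le L_0$ the probability is at most $\Pr(W(t)\le L_0+K)$, which tends to zero.
\end{proof}

For the rest of this section we assume \eqref{eq:wave}, with a probability density $g$. By Lemma~\ref{l:spread}, $\mu<\infty$. The nonincreasing function $\|p_t\|_1=\Pr(\tau_\infty>t)$ tends to one, so $\tau_\infty=\infty$ a.s.

\begin{lemma}\label{l:scale}
After a translation of $g$, the function $\ell$ can be chosen continuous, strictly increasing and unbounded on $[0,\infty)$. Moreover, $\Theta_{p_0}=1$ a.e.
\end{lemma}

\begin{proof}
The function $(t,L)\mapsto\Ex\arctan(W(t)-L)$ is continuous, because $W$ a.s.\ does not jump at a given time. It is strictly decreasing in $L$, and it is strictly increasing in $t$ because $q>0$. Its zero $L=\tilde\ell(t)$ is therefore continuous and strictly increasing, and it tends to infinity. By \eqref{eq:wave}, $\tilde\ell(t)-\ell(t)$ converges to the root $s$ of $\int\arctan(y-s)g(y)\,dy=0$. Translations are continuous in $L^1(\R)$, so we can replace $(\ell,g)$ by $(\tilde\ell,g(\cdot+s))$.

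Suppose that $H$ has span $d$. Then $\Theta_{p_t}=\Theta_{p_0}$ for all $t$, so $\Theta_{p_0}(\cdot+\ell(t))\to\Theta_g$ in $L^1(0,d)$. Modulo $d$, the continuous function $\ell$ takes every value at arbitrarily large times. Hence all translates of $\Theta_{p_0}$ coincide a.e., and $\Theta_{p_0}=1$.
\end{proof}

We fix such an $\ell$ and denote its inverse by $T$. Let $v=U*p_0$. By \eqref{eq:ren},
\begin{equation}\label{eq:v}
v(L+\cdot)\to1/\mu\quad\text{in }L^1_{\rm loc}(\R)\text{ as }L\to\infty.
\end{equation}
Choose a probability kernel $\lambda_y$ on $[0,\infty)$ such that
\[
\sum_{n\ge0}\Pr(S_n\in dy,\ \tau_n\in dt)=v(y)\,dy\,\lambda_y(dt).
\]
Let $A_y$ have law $\lambda_y$, and let
\[
D_y=A_y+\varepsilon/q(y),
\]
where $\varepsilon$ is exponential with mean one and independent of $A_y$. These are the arrival and departure times at $y$, given that $y$ is visited.

\begin{lemma}\label{l:visits}
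There exist a real random variable $R$, independent of $\xi_1$, and a Borel set $G\subset\R$ with the following properties. The Lebesgue measure of $[L,L+1]\setminus G$ tends to zero as $L\to\infty$. As $y\to\infty$ in $G$,
\[
\ell(D_y)-y\to R\quad\text{and}\quad\ell(A_y)-y\to R-\xi_1\quad\text{in distribution.}
\]
\end{lemma}

\begin{proof}
The points that are left after time $t$ form a random walk started at $W(t)$. Those entered after time $t$ form the same walk without its starting point. So for each $t$ and a.e.\ $y$,
\[
v(y)\Pr(D_y>t)=U*p_t(y),\qquad v(y)\Pr(A_y>t)=U*F*p_t(y).
\]
Let $V=U*g$ and fix $r\in\R$. We take $t=T(L+r)$ and use \eqref{eq:wave}, \eqref{eq:Ubound} and \eqref{eq:v}. As $L\to\infty$, we obtain
\begin{equation}\label{eq:inmeasure}
\begin{split}
\Pr(\ell(D_{L+y})>L+r)&\to\mu V(y-r),\\
\Pr(\ell(A_{L+y})>L+r)&\to\mu F*V(y-r),
\end{split}
\end{equation}
in measure with respect to $y$ on bounded intervals.

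The left-hand sides are nonincreasing in $r$. Hence $V(\cdot-r)\le V$ a.e.\ for each $r>0$, and $V$ agrees a.e.\ with a nondecreasing function. Its limit at $-\infty$ is zero, since $\int_L^{L+1}V\le C_U\int_{-\infty}^{L+1}g$. Its limit at $+\infty$ is $1/\mu$, by \eqref{eq:ren}, since $\Theta_g$ has mean one. We can thus choose $R$ so that, for a.e.\ $s$,
\[
\Pr(R>s)=\mu V(-s),\qquad \Pr(R-\xi_1>s)=\mu F*V(-s).
\]

Let $\omega(y)\le2$ be the sum of the L\'evy distances between the laws of $\ell(D_y)-y$ and $R$, and between those of $\ell(A_y)-y$ and $R-\xi_1$. Every sequence $L_j\to\infty$ has a subsequence along which \eqref{eq:inmeasure} holds for all rational $r$ and a.e.\ $y\in[0,1]$. Along this subsequence, $\omega(L_j+y)\to0$ for a.e.\ $y\in[0,1]$. It follows that $\omega_n=\int_n^{n+1}\omega(y)\,dy\to0$. By Markov's inequality, the set
\[
G=\bigcup_{n\ge0}\{y\in[n,n+1):\omega(y)\le\omega_n^{1/2}\}
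\]
has the required properties.
\end{proof}

The next lemma is the central step. For $\alpha=\infty$ we read $e^{\alpha s}$ as $0$ if $s<0$ and as $\infty$ if $s>0$.

\begin{lemma}\label{l:rigid}
There exist $\alpha\in(0,\infty]$ and $s_0\in\R$ such that
\begin{align}
\lim_{L\to\infty}T(L+s)/T(L)&=e^{\alpha s},&&s\ne0,\label{eq:Treg}\\
\lim_{y\to\infty,\ y\in G}q(y)T(y+s)&=e^{\alpha(s-s_0)},&&s\ne s_0.\label{eq:qreg}
\end{align}
\end{lemma}

\begin{proof}
All limits in $y$ are taken along $G$. Let $\nu=dT$ be the Stieltjes measure of $T$. It has no atoms and is positive on nondegenerate intervals. We shall use the following elementary fact. If $\delta>0$ and
\[
\nu[L-\delta,L]/\nu[L,L+\delta]\to r\in[0,1),
\]
then $\nu[L,L+\delta]\to\infty$, and summing a geometric series gives
\begin{equation}\label{eq:geom}
T(L)/\nu[L,L+\delta]\to r/(1-r).
\end{equation}

Put
\[
\Phi_y(s)=\Pr(D_y\le T(y+s)),\qquad\Psi_y(s)=\Pr(A_y\le T(y+s)),
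\]
and $\kappa_y(I)=q(y)\nu(y+I)$. By Lemma~\ref{l:visits}, $\Phi_y$ and $\Psi_y$ converge weakly to the distribution functions $\Phi$ of $R$ and $\Psi$ of $R-\xi_1$. The density of $D_y$ at $t$ is $q(y)\Pr(A_y\le t<D_y)$. Hence, on any bounded interval and for large $y$,
\begin{equation}\label{eq:ode}
d\Phi_y=(\Psi_y-\Phi_y)\,d\kappa_y.
\end{equation}
Let $\Sigma$ be the support of $R$, and fix $\delta_0>0$ with $\Pr(\xi_1>\delta_0)>0$. We draw three consequences from \eqref{eq:ode}.

(1) \emph{For every bounded open interval $I$, $\liminf\kappa_y(I)\ge\Pr(R\in I)$.} This holds because $\Psi_y-\Phi_y\le1$.

(2) \emph{Let $J$ be a compact interval contained in $\bigcup_{s'\in\Sigma}(s'-\delta_0,s')$. Then $\limsup\kappa_y(J)\le C_J\Pr(R\in J)$ with $C_J<\infty$.} Indeed, for $s\in J$ we have
\[
\Psi(s-)-\Phi(s)=\Pr(R-\xi_1<s<R)>0.
\]
So there are continuity points $s_1<s<s_2$ with $\Psi(s_1)>\Phi(s_2)$. On $[s_1,s_2]$ we have $\Psi_y-\Phi_y\ge\Psi_y(s_1)-\Phi_y(s_2)$. By compactness, $\Psi_y-\Phi_y$ is bounded below on $J$ by a positive constant for all large $y$. The claim now follows from \eqref{eq:ode}.

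(3) \emph{If $\Sigma$ has a largest point $s_0$, then $\kappa_y[s_1,s_2]\to\infty$ whenever $s_1<s_0<s_2$.} Indeed, \eqref{eq:ode} and $\Psi_y\le1$ give
\[
1-\Phi_y(s_2)\ge(1-\Phi_y(s_1))e^{-\kappa_y[s_1,s_2]},
\]
while $\Phi_y(s_2)\to1$ and $\limsup\Phi_y(s_1)<1$.

We now distinguish two cases. In both we use that the distance from $L$ to $G$ tends to zero as $L\to\infty$.

\emph{Case 1: $\Sigma\ne\R$.} There are $s_0\in\Sigma$ and $\delta_1\in(0,\delta_0]$ such that either $\Sigma\cap(s_0-\delta_1,s_0)=\emptyset$ or $s_0=\max\Sigma$. Let $I$ be a bounded open interval containing $s_0$, and let $J\subset(s_0-\delta_1,s_0)$ be a compact interval. Then
\[
\nu(y+J)/\nu(y+I)=\kappa_y(J)/\kappa_y(I)\to0.
\]
This follows from (1) and (2) in the first alternative, and from (2) and (3) in the second. For $0<\delta<\delta_1/2$ take
\[
I=(s_0-\delta/4,s_0+\delta/4),\qquad J=[s_0-7\delta/4,s_0-\delta/4].
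\]
For large $L$ choose $y\in G$ with $|y+s_0-\delta/2-L|<\delta/4$. Then $y+I\subset[L,L+\delta]$ and $y+J\supset[L-\delta,L]$. So \eqref{eq:geom} holds with $r=0$, that is, $T(L)=o(\nu[L,L+\delta])$. As $\delta$ can be arbitrarily small, this proves \eqref{eq:Treg} with $\alpha=\infty$.

If $s<s_0$, choose an interval $[s',s'+\delta]\subset(s_0-\delta_1,s_0)$ with $s'\ge s$ and $\delta<\delta_1/2$. Then
\[
q(y)T(y+s)=o(\kappa_y[s',s'+\delta])\to0
\]
by (2). If $s>s_0$, choose $s'\in(s_0,s)$. By (1), $\liminf q(y)T(y+s')>0$, and so $q(y)T(y+s)\to\infty$ by \eqref{eq:Treg}. This proves \eqref{eq:qreg}.

\emph{Case 2: $\Sigma=\R$.} Now (2) applies to every compact interval. We first show that $R$ has no atoms. Suppose that $\Pr(R=s)>0$. Apply (1) to $(s-\delta/2,s+\delta/2)$ and (2) to $[s-2,s+2]$, where $0<\delta<1$. Choosing $y\in G$ with $|y+s-L|<\delta/2$, we obtain
\[
\nu[L-\delta,L+\delta]\ge\beta\,\nu[L-1,L+1]\quad\text{for all large }L,
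\]
with $\beta>0$ independent of $\delta$. Take $\delta=1/(2n)$, and apply this bound at the midpoints of $n$ equal subintervals of $[L,L+1]$. We get $\nu[L,L+1]\ge n\beta\,\nu[L,L+1]$, which is false for $n>1/\beta$.

Thus $\Phi$ and $\Psi$ are continuous, $\Phi_y\to\Phi$ and $\Psi_y\to\Psi$ uniformly, and $\Psi-\Phi>0$ on $\R$. By \eqref{eq:ode}, for every bounded interval $I$,
\[
\kappa_y(I)\to\kappa(I):=\int_I\frac{d\Phi}{\Psi-\Phi}.
\]
The measure $\kappa$ has no atoms and has full support. Approximating $L$ by points of $G$, we conclude that
\[
\lim_{L\to\infty}\frac{\nu(L+I)}{\nu(L+J)}=\frac{\kappa(I)}{\kappa(J)}
\]
for all bounded nondegenerate intervals $I,J$. Replacing $L$ by $L+r$ shows that $\kappa(\cdot+r)=\chi(r)\kappa$, where $\chi$ is positive and continuous and $\chi(r+r')=\chi(r)\chi(r')$. Hence $\chi(r)=e^{\alpha r}$ for some $\alpha\in\R$, and
\[
\kappa(ds)=\beta e^{\alpha s}ds\quad\text{for some }\beta>0.
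\]

If $\alpha<0$, then $\nu[n,n+1]$ decays geometrically and $T$ is bounded, which is false. If $\alpha=0$, then $\Phi'=\beta(\Psi-\Phi)$. Since $\Phi$ is bounded, this gives $\Phi(s)=\int_0^\infty\beta e^{-\beta r}\Psi(s-r)\,dr$. In other words,
\[
R\eqd R-\xi_1+\varepsilon/\beta,
\]
with independent terms on the right. Then $|\Ex e^{ikR}|\le|\Ex e^{ikR}|(1+k^2/\beta^2)^{-1/2}$, so $\Ex e^{ikR}=0$ for all $k\ne0$. This contradicts continuity at $k=0$.

Therefore $\alpha>0$, and \eqref{eq:geom} gives $T(L)\sim\nu[L,L+1]/(e^\alpha-1)$. This yields \eqref{eq:Treg} and
\[
q(y)T(y+s)\to\frac{\kappa[s,s+1]}{e^\alpha-1}=\frac\beta\alpha e^{\alpha s},
\]
which is \eqref{eq:qreg} for a suitable $s_0$.
\end{proof}

We replace $\ell$ by $\ell-s_0$, and translate $g$ and $T$ accordingly. Then \eqref{eq:qreg} holds with $s_0=0$. By monotonicity in $s$, it holds uniformly on compact subsets of $\R\setminus\{0\}$. Since the complement of $G$ has vanishing measure in distant intervals of fixed length,
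\begin{equation}\label{eq:local}
tq(\ell(t)+y)\to e^{-\alpha y}\quad\text{in measure on bounded intervals, as }t\to\infty.
\end{equation}
Theorem~\ref{thm:general} now follows from Proposition~\ref{p:suff}, Lemmas~\ref{l:spread} and \ref{l:scale}, and the next lemma.

\begin{lemma}\label{l:traps}
Condition \eqref{eq:C} holds with this $\alpha$ and $\gamma=e^\ell$.
\end{lemma}

\begin{proof}
Fix $M,K>0$. By \eqref{eq:v}, \eqref{eq:local} and the bound $\Lambda_t\le1$,
\[
\Ex\sum_{n\ge0}1_{\{\ell-2K<S_n\le\ell+M\}}\Lambda_t(Y_n)=\int_{-2K}^M\Lambda_t(e^{-\ell-y})v(\ell+y)\,dy\to0.
\]
The terms with $S_n\le\ell-2K$ contribute at most $\Gamma_1+\Gamma_2$, where
\[
\Gamma_1=\sum_{S_n\le\ell-2K}\frac{w_n}{1+w_n},\qquad\Gamma_2=\sum_{S_n\le\ell-2K}w_n^*.
\]
If $\alpha=\infty$ then $\Gamma_2=0$, and otherwise $\Ex\Gamma_2\le Ce^{-2\alpha K}$ by \eqref{eq:tail}. Let $\zeta$ be the time at which $W$ first exceeds $\ell-2K$. Conditioning on the walk gives
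\[
\Ex e^{-\zeta/t}=\Ex\prod_{S_n\le\ell-2K}\frac1{1+w_n}\le\Ex e^{-\Gamma_1}.
\]
By \eqref{eq:Treg}, $T(\ell-K)/t\to e^{-\alpha K}$. By \eqref{eq:wave},
\[
\Pr(\zeta\le T(\ell-K))=\Pr\bigl(W(T(\ell-K))>\ell-2K\bigr)\to\int_{-K}^\infty g\,dy.
\]
Hence
\[
\liminf_{t\to\infty}\Ex e^{-\Gamma_1}\ge\exp(-e^{-\alpha K})\int_{-K}^\infty g\,dy.
\]
The right-hand side tends to one as $K\to\infty$. So $\Gamma_1+\Gamma_2$ is as small in probability as we wish, once $K$ and then $t$ are large.
\end{proof}

\section{The integral condition}\label{s:integral}

We first compare \eqref{eq:A} with \eqref{eq:C}, and then turn to monotone rates. Condition \eqref{eq:cramer} excludes lattice kernels, so Theorem~\ref{thm:main} follows from Theorem~\ref{thm:general} and the first two parts of the next proposition.

\begin{proposition}\label{p:cramer}
Let $\mu<\infty$.
\begin{enumerate}[\upshape(1)]
\item If $\gamma(t)\to\infty$ and \eqref{eq:A} holds, then \eqref{eq:C} holds for every $c_0\in D(m)$.
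\item If $H$ satisfies \eqref{eq:cramer}, $\gamma(t)\to\infty$, and \eqref{eq:C} holds for some $c_0\in D(m)$, then \eqref{eq:A} holds.
\item If $H$ does not satisfy \eqref{eq:cramer}, then there is a rate $a$ for which \eqref{eq:C} holds for every $c_0\in D(m)$ with $\alpha=1$ and $\gamma(t)=t$, while \eqref{eq:A} fails for all $\alpha$ and all $\gamma(t)\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $K$ and let $f_t(y)=\Lambda_t(e^{-y})1_{\{0\le y\le\ell(t)+K\}}$. We have $\Lambda_t(x)\to0$ for each fixed $x$, and only finitely many $S_n$ are negative. Thus \eqref{eq:C} says that $\sum_nf_t(S_n)\to0$ in probability for every $K$, whereas \eqref{eq:A} says that $\int f_t\to0$ for every $K$.

(1) If $p_0$ is bounded with compact support, then $U*p_0$ is bounded, and
\[
\Ex\sum_nf_t(S_n)=\int f_t\,(U*p_0)\,dy\to0.
\]
Convergence in probability for a general $p_0$ follows by approximation in $L^1(\R)$.

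(2) We use the second moment method. As in Proposition~\ref{p:suff}, we may assume that $p_0$ is bounded with compact support. Let $\varphi$ be a real Schwartz function whose Fourier transform equals one on $[-1,1]$. By \eqref{eq:cramer}, $\sup_{|k|\ge1}|\Ex e^{ik\xi_1}|<1$. Plancherel's theorem and summation of a geometric series give
\begin{equation}\label{eq:L2}
\|U*f-(U*\varphi)*f\|_2\le C\|f\|_2,\qquad f\in L^1(\R)\cap L^2(\R).
\end{equation}
By the renewal theorem, $U*\varphi$ is bounded and tends to $1/\mu$ at $+\infty$.

Suppose that $\int f_{t_j}\ge\eta>0$ along a sequence $t_j\to\infty$. Put
\[
\psi_j=\frac{\eta f_{t_j}}{\int f_{t_j}},\qquad N_j=\sum_n\psi_j(S_n).
\]
Then $N_j\to0$ in probability. The functions $\psi_j$ are supported in $[0,\infty)$, take values in $[0,1]$, have integral $\eta$, and tend to zero pointwise. In particular, they tend to zero weakly in $L^2(\R)$. By \eqref{eq:L2}, $U*p_0$ is the sum of an element of $L^2(\R)$ and a bounded function with limit $1/\mu$ at $+\infty$. Hence
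\[
\Ex N_j=\int\psi_j\,(U*p_0)\,dy\to\eta/\mu.
\]
On the other hand, by the Markov property and \eqref{eq:L2},
\[
\Ex N_j^2\le2\|U*p_0\|_\infty\int\psi_j\,(U*\psi_j)\,dy\le2\|U*p_0\|_\infty\bigl(\|U*\varphi\|_\infty\eta^2+C\eta\bigr).
\]
So the $N_j$ are uniformly integrable and $\Ex N_j\to0$, a contradiction.

(3) There are $k_j\to\infty$ such that $\Ex e^{ik_j\xi_1}$ converges to a number of modulus one. Then $e^{ik_j\xi_1}$ converges to this number in probability. Taking differences along a sparse subsequence, we may assume that $e^{ik_j\xi_1}\to1$ in probability. Passing to a further subsequence, we may also assume that $k_j\ge2\pi$ and
\[
\Pr\bigl(|e^{ik_j\hat S_n}-1|>j^{-2}\text{ for some $n$ with }\hat S_n\le2^{j+2}\bigr)\le j^{-2}.
\]
Let
\[
E_j=\{y\in[2^j,2^{j+1}):|e^{ik_jy}-1|<j^{-2}\}.
\]
The measure of $E_j$ is of order $2^jj^{-2}$, so it tends to infinity. By the Borel--Cantelli lemma, a.s.\ for all large $j$, a visit of the walk to $E_j$ implies $|e^{ik_jS_0}-1|<2j^{-2}$. The set of $y$ for which $|e^{ik_jy}-1|<2j^{-2}$ infinitely often is Lebesgue null, again by Borel--Cantelli. Hence, for every $p_0$, the walk a.s.\ visits $\bigcup_jE_j$ only finitely many times.

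Let $t_j=\exp(2^{j+2})$. Define $q=1/t_j$ on $E_j$, and $q(y)=e^{-y}$ elsewhere. For $\alpha=1$ and $\gamma(t)=t$, the sum in \eqref{eq:C} involves only the finitely many visits to $\bigcup_jE_j$, and each term tends to zero. Thus \eqref{eq:C} holds.

Suppose that \eqref{eq:A} holds for some $\alpha$ and $\gamma(t)\to\infty$, and take any $c_0$ satisfying (b). By (1) and Theorem~\ref{thm:general}, both $(\gamma,u_\alpha)$ and $(t,u_1)$ are scaling limits. So $\ell(t)=\log t+O(1)$. Then, for large $j$, we have $E_j\subset[0,\ell(t_j)]$ and $\Lambda_{t_j}(e^{-y})\ge1/3$ on $E_j$. This contradicts \eqref{eq:A}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:mono}]
Let $q$ be nonincreasing on $[y_0,\infty)$. Clearly (ii) implies (i).

Assume (i). Then $\mu<\infty$ by Lemma~\ref{l:spread}. Let $W'$ be the process with initial density $1_{\{y>y_0\}}\bar F(y-y_0)/\mu$, and let $p_t'$ be its density. Given $\eta>0$, use \eqref{eq:over} to couple $W$ and $W'$ so that, with probability at least $1-\eta$, their first positions above some fixed large level agree. On this event we let them continue with the same jumps and holding times. Then $W'(t)=W(t+\zeta)$ for all large $t$, with a finite random shift $\zeta$. The probability that $W$ jumps during $[t-M,t+M]$ is at most
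\[
\Ex\min\{1,2Mq(W(t-M))\},
\]
which tends to zero for every $M$. Hence $\|p_t-p_t'\|_1\to0$.

In Lemma~\ref{l:reverse} with $L=y_0$, both $B_y$ and $B_y+\varepsilon_0/q(y)$ are nondecreasing in $y$. On $(y_0,\infty)$, therefore, $\mu p_t'$ is the difference of two monotone functions with values in $[0,1]$. By Helly's theorem and the tightness given by (i), every sequence $p'_{t_j}(\cdot+\ell(t_j))$ with $t_j\to\infty$ has a subsequence that converges in $L^1(\R)$. The limit is determined by (i), so (ii) holds.

Assume (ii). Then $\mu<\infty$, and \eqref{eq:local} holds with a continuous unbounded $\ell$. Since $q$ is monotone, \eqref{eq:local} holds at every $y\ne0$. Hence $q(L+s)/q(L-s)\to e^{-2\alpha s}$ as $L\to\infty$, for all $s>0$. This is (iii).

Assume (iii). By Proposition~\ref{p:cramer}(1) and Theorem~\ref{thm:general}, it is enough to verify \eqref{eq:A}. By dominated convergence, it suffices to find $\ell(t)\to\infty$ and constants $y_1,C,\beta>0$ such that $tq(\ell(t)+y)\to e^{-\alpha y}$ for all $y\ne0$, and, for large $t$,
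\begin{equation}\label{eq:potter}
\frac1{tq(y)}\le Ce^{\beta(y-\ell(t))},\qquad y_1\le y<\ell(t).
\end{equation}
If $\alpha<\infty$, then $a$ is regularly varying at zero, and monotonicity is not needed. By \cite[Theorem 1.5.12]{BGT} there is $\ell(t)\to\infty$ with $tq(\ell(t))\to1$. The required limit follows, and Potter's bound \cite[Theorem 1.5.6]{BGT} gives \eqref{eq:potter} with $\beta=\alpha/2$.

If $\alpha=\infty$, choose $y_1>\max\{y_0,0\}$ so that $q(y)\ge eq(y+1)$ for $y\ge y_1$. Put $\ell(t)=\inf\{y\ge y_1:tq(y)\le1\}$. For $s>0$ and large $t$ we have $tq(\ell-s/2)>1\ge tq(\ell+s/2)$. Hence $tq(\ell-s)\to\infty$ and $tq(\ell+s)\to0$. Iterating $q(y)\ge eq(y+1)$ gives \eqref{eq:potter} with $C=e$ and $\beta=1$.
\end{proof}

\section{Examples and final remarks}

We start with a singular kernel, for which the result is not covered by \cite{BT} even when the rate is a power.

\begin{example}
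Let $a(x)=x^\alpha$ with $0<\alpha<\infty$, and let every particle split into the fractions $r$ and $1-r$ of its size. Then $H=r\delta_r+(1-r)\delta_{1-r}$. Taking $\gamma(t)=t^{1/\alpha}$ gives $\Lambda_t\equiv0$. So all solutions have a scaling limit if and only if $\log r/\log(1-r)$ is irrational. In the rational case, Proposition~\ref{p:suff} shows that $c(t,x)$ is asymptotic in $L^1$ to
\[
\Theta_{p_0}(-\log x)\,t^{2/\alpha}u_\alpha(t^{1/\alpha}x).
\]
For $r=1/2$ this is the cyclic behaviour described in \cite{BDG}.
\end{example}

\begin{example}
Let $h(z)=\beta z^{\beta-2}$ with $\beta>0$. For $a(x)=e^{-1/x}$, Corollary~\ref{c:mono} applies with $\alpha=\infty$, and its proof gives
\[
\gamma(t)=\log t,\qquad u_\infty(x)=\beta x^{\beta-2}1_{(0,1)}(x).
\]
The rate $a(x)=x(2+\sin\log x)$ is increasing and lies between $x$ and $3x$, but it is not regularly varying. Hence no rescaling of any solution converges, even weakly, to a probability measure on $(0,\infty)$. In contrast, the rate $a(x)=x(2+\sin\log\log(e+1/x))$ is regularly varying, and all solutions converge to $u_1$.
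\end{example}

The next example shows that the local condition \eqref{eq:local} is not sufficient on its own.

\begin{example}
Let $H$ have a density and let $\mu<\infty$. Take $\beta_j\in(0,1)$ with $\beta_j\to0$. Set $a(x)=e^{-2j}$ on $[e^{-j-\beta_j},e^{-j}]$ for $j\ge1$, and $a(x)=x$ elsewhere. Then $ta(x/t)\to x$ in measure on compact subsets of $(0,\infty)$, and \eqref{eq:A} can hold only with $\alpha=1$ and $\gamma(t)\sim t$. For this choice the integral in \eqref{eq:A} equals
\[
\sum_{\frac12\log t\le j\le\log t}\beta_j+o(1).
\]
Thus the solutions have a scaling limit if and only if $\sum_{j=n}^{2n}\beta_j\to0$. This holds if $\beta_j\sim1/(j\log j)$, and it fails if $\beta_j\sim1/j$.
\end{example}

\begin{remark}
If $\mu=\infty$, Lemma~\ref{l:spread} shows that, for every rate and every $\lambda>1$,
\[
\lim_{t\to\infty}\sup_{x_0>0}\int_{x_0}^{\lambda x_0}c(t,x)x\,dx=0.
\]
Thus no choice of the rate and of the scale can keep a positive fraction of the mass within a fixed range of relative sizes.
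\end{remark}

\begin{remark}
Our results concern equation \eqref{eq:frag}, in which each particle breaks at a finite rate. The proof of Lemma~\ref{l:rigid} uses the exponential holding times, and it does not cover the infinite measures $H$ allowed in \cite{haas03,haas10}. For non-monotone rates we classify limits in $L^1$ only, and we make no claim about weak limits.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BDG} \'E. Bernard, M. Doumic and P. Gabriel, \emph{Cyclic asymptotic behaviour of a population reproducing by fission into two equal parts}, Kinet. Relat. Models \textbf{12} (2019), 551--571.

\bibitem{bertoin19} J. Bertoin, \emph{Ergodic aspects of some Ornstein--Uhlenbeck type processes related to L\'evy processes}, Stochastic Process. Appl. \textbf{129} (2019), 1443--1454.

\bibitem{bertoincaballero} J. Bertoin and M.-E. Caballero, \emph{Entrance from $0+$ for increasing semi-stable Markov processes}, Bernoulli \textbf{8} (2002), 195--205.

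\bibitem{bertoinmartinez} J. Bertoin and S. Mart\'{\i}nez, \emph{Fragmentation energy}, Adv. in Appl. Probab. \textbf{37} (2005), 553--570.

\bibitem{bertoinyor} J. Bertoin and M. Yor, \emph{The entrance laws of self-similar Markov processes and exponential functionals of L\'evy processes}, Potential Anal. \textbf{17} (2002), 389--400.

\bibitem{BT} W. Biedrzycka and M. Tyran-Kami\'nska, \emph{Self-similar solutions of fragmentation equations revisited}, Discrete Contin. Dyn. Syst. Ser. B \textbf{23} (2018), 13--27; arXiv:1702.07293.

\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.

\bibitem{brennandurrett} M. D. Brennan and R. Durrett, \emph{Splitting intervals II: Limit laws for lengths}, Probab. Theory Related Fields \textbf{75} (1987), 109--127.

\bibitem{caballerorivero} M. E. Caballero and V. Rivero, \emph{On the asymptotic behaviour of increasing self-similar Markov processes}, Electron. J. Probab. \textbf{14} (2009), 865--894.

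\bibitem{caceres} M. J. C\'aceres, J. A. Ca\~nizo and S. Mischler, \emph{Rate of convergence to an asymptotic profile for the self-similar fragmentation and growth-fragmentation equations}, J. Math. Pures Appl. \textbf{96} (2011), 334--362.

\bibitem{chengredner} Z. Cheng and S. Redner, \emph{Scaling theory of fragmentation}, Phys. Rev. Lett. \textbf{60} (1988), 2450--2453.

\bibitem{escobedo} M. Escobedo, S. Mischler and M. Rodriguez Ricard, \emph{On self-similarity and stationary problem for fragmentation and coagulation models}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{22} (2005), 99--125.

\bibitem{feller} W. Feller, \emph{An Introduction to Probability Theory and Its Applications}, Vol. II, 2nd ed., Wiley, 1971.

\bibitem{filippov} A. F. Filippov, \emph{On the distribution of the sizes of particles which undergo splitting}, Theory Probab. Appl. \textbf{6} (1961), 275--294.

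\bibitem{gabrielsalvarani} P. Gabriel and F. Salvarani, \emph{Exponential relaxation to self-similarity for the superquadratic fragmentation equation}, Appl. Math. Lett. \textbf{27} (2014), 74--78.

\bibitem{haas03} B. Haas, \emph{Loss of mass in deterministic and random fragmentations}, Stochastic Process. Appl. \textbf{106} (2003), 245--277.

\bibitem{haas10} B. Haas, \emph{Asymptotic behavior of solutions of the fragmentation equation with shattering: an approach via self-similar Markov processes}, Ann. Appl. Probab. \textbf{20} (2010), 382--429.

\bibitem{menonpego} G. Menon and R. L. Pego, \emph{Approach to self-similarity in Smoluchowski's coagulation equations}, Comm. Pure Appl. Math. \textbf{57} (2004), 1197--1232.

\bibitem{mischlerscher} S. Mischler and J. Scher, \emph{Spectral analysis of semigroups and growth-fragmentation equations}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{33} (2016), 849--898.

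\bibitem{tyran09} M. Tyran-Kami\'nska, \emph{Substochastic semigroups and densities of piecewise deterministic Markov processes}, J. Math. Anal. Appl. \textbf{357} (2009), 385--402.

\end{thebibliography}

\end{document}
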